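\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Coideal subalgebras by differentiation]{Coideal subalgebras of connected Hopf algebras, by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected Hopf algebra of finite Gel'fand-Kirillov dimension over a field of characteristic 0, and let $T$ be a one-sided coideal subalgebra. A theorem of Brown and Gilmartin, incorporating results of Masuoka and Zhuang, says that $H$ is free over $T$, that $T$ is a filtered deformation of a commutative polynomial algebra, and that $T$ has smaller dimension than $H$ unless $T=H$. We give a short proof, which assumes only the elementary properties of the coradical filtration. All three assertions are read off from one basis of $H$, obtained with the help of invariant derivations of $\gr H$.
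\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{intro1}
A one-sided coideal subalgebra $T$ of a Hopf algebra $H$ plays the part of the algebra of functions on a homogeneous space. When $H$ is connected and the base field has characteristic 0, there are two classical models for the pair $T\subseteq H$. In the first, $H$ is the coordinate ring of a unipotent group $U$ and $T$ is that of a coset space of $U$; both are then polynomial algebras. In the second, $H$ and $T$ are the enveloping algebras of a Lie algebra and of a Lie subalgebra. Here the Poincar\'e-Birkhoff-Witt theorem shows that both have polynomial associated graded algebras, and that $H$ is free over $T$.

\subsection{}\label{intro2}
Brown and Gilmartin proved that these features persist when $H$ is neither commutative nor cocommutative. Our purpose is to give a short and self-contained proof of their result, \cite[Theorem 1.1]{BG}. The terminology is recalled in \S\ref{prelim}.

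\begin{theorem}\label{main}
Let $k$ be a field of characteristic $0$, let $H$ be a connected Hopf $k$-algebra with $\GK H=n<\infty$, and let $T$ be a left or right coideal subalgebra of $H$. Filter $T$ by its intersections with the terms of the coradical filtration of $H$.
\begin{enumerate}
\item $H$ is free as a left $T$-module and as a right $T$-module.
\item $\gr T$ is a commutative polynomial $k$-algebra in a finite number $m$ of homogeneous variables.
\item $\GK T=m\leq n$, and $m=n$ holds precisely when $T=H$.
\end{enumerate}
\end{theorem}

The theorem is deduced in \S\ref{deduction} from Theorem \ref{pbw}, in which there is no restriction on the dimension. In \cite{BG} the field is algebraically closed. That this hypothesis and the finiteness of the dimension can be dropped from the structure theory is due to Zhou \cite{Zhou}. So it is the proof, and not the statement, which is offered as new.

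\subsection{Earlier proofs}\label{earlier}
The argument of \cite{BG} has three main ingredients. Part (1) is quoted from Masuoka \cite{Masuoka}. Next, a theorem of Zhuang \cite[Theorem 6.9]{Zhuang} shows that $\gr H$ is a polynomial algebra in $n$ variables, so that it is the coordinate ring of a unipotent group. Finally, Masuoka's correspondence between coideal subalgebras and quotients identifies $\gr T$ with the coordinate ring of a coset space. Parts (2) and (3) then come from a theorem of Rosenlicht and the subgroup structure of unipotent groups, \cite[\S 3.1]{BG}.

Zhou \cite{Zhou} replaced the geometry by the combinatorics of Lyndon words in a free algebra, developing work of Kharchenko \cite{Kh} and the treatment of Hopf subalgebras in \cite{ZSL,LZ}. More recently, Yu and Zhou \cite[Theorem 1.4]{YZ} have shown how a system of PBW generators descends to a coideal subalgebra, provided that it satisfies certain triangularity conditions for the product and the coproduct. For connected graded Hopf algebras, they obtain such a system from the Lyndon word theory. These papers also prove results which are not recovered here, notably on iterated Ore extensions.

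\subsection{The method}\label{method}
None of the results in \S\ref{earlier} is used below. Let $\mm$ be the augmentation ideal of the commutative algebra $\gr H$. Choose homogeneous elements $x_j$ giving a basis of $\mm/\mm^2$, with as many as possible taken from $\gr T$. The coproduct supplies derivations $D_j$ which preserve $\gr T$ and which act, to lowest order, like $\partial/\partial x_j$. Given a linear combination of monomials in the $x_j$, we can therefore extract the coefficient of a \emph{shortest} monomial by differentiating and applying the counit. This one operation shows both that the $x_j$ are algebraically independent and that $\gr T$ is generated by those $x_j$ which were taken from it. The rest is counting.

The derivations $D_j$ and formula (\ref{taylor}) come from the standard proof of Cartier's theorem that commutative Hopf algebras in characteristic 0 are reduced, \cite[\S 11.4]{Wa}. The assertion of Proposition \ref{key} about the ambient algebra is the classical Hopf-Leray theorem, \cite[\S 7]{MM}. The plan of choosing some generators inside the subalgebra, subtracting the monomials in them, and using the coproduct to rule out a remainder is that of Kharchenko \cite[Proposition 4.4]{Kh}. What we add is the observation that in $\gr H$ the formula from Cartier's theorem already rules out the remainder. Any choice of generators as above will do, and no ordering of words is needed.

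\subsection{Layout and notation}
The passage to associated graded algebras is made in \S\ref{prelim}. The main step is the commutative graded case, in \S\ref{comm}. It is lifted to $H$ in \S\ref{lift}, and the hypotheses are discussed in \S\ref{discussion}.

Except in \S\ref{discussion}, $k$ is an arbitrary field of characteristic 0. Tensor products are over $k$, subalgebras contain $1$, and $\Delta$ and $\epsilon$ are the coproduct and counit. For a set $J$, write $\NN^{(J)}$ for the set of finitely supported families $\alpha=(\alpha_j)_{j\in J}$ of non-negative integers, with standard basis elements $e_j$. Put $|\alpha|=\sum_j\alpha_j$ and $\alpha!=\prod_j\alpha_j!$. If $I\subseteq J$, then $\NN^{(I)}$ is regarded as a subset of $\NN^{(J)}$. The Gel'fand-Kirillov dimension of an algebra $R$ is
\[
\GK R=\sup_V\ \limsup_{N\to\infty}\frac{\log\dim V^N}{\log N},
\]
where $V$ runs through the finite dimensional subspaces of $R$ containing $1$.

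\section{Basic definitions and associated graded algebras}\label{prelim}

The two lemmas in this section are well known. Their proofs are included for completeness.

\subsection{The coradical filtration}\label{corad}
A Hopf algebra $H$ is \emph{connected} if $k=k1$ is its only simple subcoalgebra. Its \emph{coradical filtration} is then given by $H_{-1}=0$, $H_0=k$ and
\[
H_d=\Delta^{-1}(H\otimes H_{d-1}+k\otimes H)\qquad(d\geq1).
\]
The only result which we quote is the textbook fact \cite[Theorem 5.2.2]{Mont} that this is an exhaustive coalgebra filtration:
\begin{equation}\label{filt}
H_{d-1}\subseteq H_d,\qquad H=\bigcup_d H_d,\qquad \Delta(H_d)\subseteq\sum_{i=0}^d H_i\otimes H_{d-i}.
\end{equation}
For $d\geq1$ the definition can be restated as
\begin{equation}\label{test}
h\in H_d\iff \Delta(h)-1\otimes h\in H\otimes H_{d-1}.
\end{equation}
Indeed, if $\Delta(h)-1\otimes g\in H\otimes H_{d-1}$, then applying $\epsilon\otimes\id$ gives $h-g\in H_{d-1}$, so that $g$ may be replaced by $h$.

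\begin{lemma}[cf.\ {\cite[\S 11.2]{Sweedler}}]\label{commutes}
Let $H$ be a connected Hopf algebra. For all $i,j\geq0$,
\[
H_iH_j\subseteq H_{i+j}\qquad\text{and}\qquad[H_i,H_j]\subseteq H_{i+j-1}.
\]
\end{lemma}

\begin{proof}
Use induction on $i+j$, the cases $i=0$ and $j=0$ being clear. Let $i,j\geq1$, $a\in H_i$ and $b\in H_j$. By (\ref{test}), $\Delta(a)=1\otimes a+u$ and $\Delta(b)=1\otimes b+v$, with $u\in H\otimes H_{i-1}$ and $v\in H\otimes H_{j-1}$. By induction $uv$ and $vu$ lie in $H\otimes H_{i+j-2}$, and
\begin{align*}
\Delta(ab)-1\otimes ab&=(1\otimes a)v+u(1\otimes b)+uv\ \in\ H\otimes H_{i+j-1},\\
\Delta([a,b])-1\otimes[a,b]&=[1\otimes a,v]+[u,1\otimes b]+[u,v]\ \in\ H\otimes H_{i+j-2}.
\end{align*}
Now apply (\ref{test}) again.
\end{proof}

Thus $\gr H=\bigoplus_{d\geq0}H_d/H_{d-1}$ is a commutative graded algebra, equal to $k$ in degree 0. Filter $H\otimes H$ by the subspaces $\sum_iH_i\otimes H_{d-i}$, so that $\gr(H\otimes H)=\gr H\otimes\gr H$. By (\ref{filt}), $\Delta$ and $\epsilon$ are homomorphisms of filtered algebras. The induced maps, denoted by the same symbols, make $\gr H$ a graded bialgebra, whose counit is the projection onto degree 0.

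\subsection{Coideal subalgebras}\label{coideals}
A subalgebra $T$ of a bialgebra $H$ is a \emph{left} [resp.\ \emph{right}] \emph{coideal subalgebra} if $\Delta(T)$ is contained in $H\otimes T$ [resp.\ $T\otimes H$]. When $H$ is a connected Hopf algebra, put $T_d=T\cap H_d$. Then $\gr T=\bigoplus_d T_d/T_{d-1}$ is a graded subalgebra of $\gr H$.

\begin{lemma}\label{grT}
If $T$ is a left [resp.\ right] coideal subalgebra of a connected Hopf algebra $H$, then $\gr T$ is a left [resp.\ right] coideal subalgebra of $\gr H$.
\end{lemma}

\begin{proof}
Choose subspaces $C_i$ with $H_i=H_{i-1}\oplus C_i$. In the left-hand case, (\ref{filt}) gives
\[
\Delta(T_d)\subseteq\Big(\bigoplus_{i\leq d}C_i\otimes H_{d-i}\Big)\cap\Big(\bigoplus_{i}C_i\otimes T\Big)=\bigoplus_{i\leq d}C_i\otimes T_{d-i}.
\]
Hence $\Delta(\gr T)\subseteq\gr H\otimes\gr T$. In the right-hand case, decompose the second tensor factor instead.
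\end{proof}

\section{The commutative graded case}\label{comm}

\subsection{Adapted generators}\label{adapted}
In this section $A=\bigoplus_{d\geq0}A(d)$ is a commutative graded bialgebra with $A(0)=k$, and $B$ is a graded left or right coideal subalgebra of $A$. Put $\mm=\ker\epsilon=\bigoplus_{d>0}A(d)$.

\begin{definition}\label{adaptdef}
A family $(x_j)_{j\in J}$ of homogeneous elements of $\mm$, together with a subset $I\subseteq J$, is \emph{adapted} to $B$ if
\begin{enumerate}
\item[(a)] the classes of the $x_j$ form a basis of $\mm/\mm^2$;
\item[(b)] the $x_i$ with $i\in I$ lie in $B$, and their classes span the image of $B\cap\mm$ in $\mm/\mm^2$.
\end{enumerate}
\end{definition}

Such a family always exists. The image in (b) is a graded subspace, so it has a basis represented by homogeneous elements of $B$, and this extends to a homogeneous basis of $\mm/\mm^2$. For $\beta\in\NN^{(J)}$, write $x^\beta=\prod_jx_j^{\beta_j}$.

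\begin{proposition}\label{key}
Let $(x_j)_{j\in J}$ and $I$ be adapted to $B$. Then the $x_j$ are algebraically independent, and
\[
A=k[x_j:j\in J],\qquad B=k[x_i:i\in I].
\]
\end{proposition}

\begin{proof}
By (a), for $d>0$ the space $A(d)$ is spanned by the $x_j$ of degree $d$ and by products of elements of smaller degree. By induction on $d$, the monomials $x^\beta$ span $A$.

\emph{Step 1: the derivations.} Define linear forms $f_j:A\to k$ by
\[
f_j(k+\mm^2)=0,\qquad f_j(x_l)=\delta_{jl}.
\]
By (b),
\begin{equation}\label{kills}
f_j(B)=0\qquad\text{for }j\notin I.
\end{equation}
Put $D_j=(f_j\otimes\id)\Delta$ if $B$ is a left coideal, and $D_j=(\id\otimes f_j)\Delta$ otherwise. In either case the coideal property and the counit axiom give
\begin{equation}\label{stable}
D_j(B)\subseteq B,\qquad \epsilon D_j=f_j.
\end{equation}
Since $f_j$ kills $1$ and $(a-\epsilon(a))(b-\epsilon(b))$, we have $f_j(ab)=f_j(a)\epsilon(b)+\epsilon(a)f_j(b)$ for $a,b\in A$. As $\Delta$ is multiplicative, it follows that $D_j$ is a derivation of $A$.

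\emph{Step 2: differentiating a monomial.} By (\ref{stable}), $D_j(x_l)\equiv\delta_{jl}$ modulo $\mm$. So, for $|\beta|=r\geq1$, the Leibniz rule gives
\begin{equation}\label{leibniz}
D_j(x^\beta)\equiv\beta_j\,x^{\beta-e_j}\pmod{\mm^{r}},\qquad D_j(\mm^{r+1})\subseteq\mm^r.
\end{equation}
Here and below, a term with a negative exponent is read as $0$. Let $D^\alpha$ be any composite, \emph{in any order}, in which each $D_j$ occurs $\alpha_j$ times. For $|\alpha|\leq|\beta|$, induction on $|\alpha|$ using (\ref{leibniz}) yields
\[
D^\alpha(x^\beta)\equiv\frac{\beta!}{(\beta-\alpha)!}\,x^{\beta-\alpha}\pmod{\mm^{|\beta|-|\alpha|+1}}.
\]
Applying $\epsilon$, we find that
\begin{equation}\label{taylor}
\epsilon D^\alpha(x^\beta)=\alpha!\,\delta_{\alpha\beta}\qquad\text{whenever }|\alpha|\leq|\beta|.
\end{equation}

\emph{Step 3: a shortest monomial.} Let $a=\sum_\beta c_\beta x^\beta$ be a finite sum whose coefficients $c_\beta\in k$ are not all zero. Among the $\alpha$ with $c_\alpha\neq0$, choose one with $|\alpha|$ least. By (\ref{taylor}), and because $k$ has characteristic 0,
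\begin{equation}\label{detect}
\epsilon D^\alpha(a)=\alpha!\,c_\alpha\neq0.
\end{equation}
In particular $a\neq0$. So the $x_j$ are algebraically independent.

Clearly $k[x_i:i\in I]\subseteq B$. Suppose that the inclusion is strict. Take an element of $B$ outside $k[x_i:i\in I]$ and subtract its terms in the $x_i$, $i\in I$, alone. This leaves a non-zero $a\in B$, each of whose monomials involves a variable indexed by $J\setminus I$. Choose $\alpha$ for $a$ as above, and $j\notin I$ with $\alpha_j>0$. The order of the factors of $D^\alpha$ is at our disposal, so take $D^\alpha=D_jD^{\alpha-e_j}$. By (\ref{stable}) and (\ref{kills}),
\[
\epsilon D^\alpha(a)=f_j\big(D^{\alpha-e_j}(a)\big)\in f_j(B)=0.
\]
This contradicts (\ref{detect}).
\end{proof}

\subsection{An example}
The smallest noncocommutative case shows why the monomial must be a shortest one.

\begin{example}\label{heis}
Let $A=k[x,y,z]$, with $x$ and $y$ primitive of degree 1, with $z$ of degree 2, and with $\Delta(z)=z\otimes1+x\otimes y+1\otimes z$. This is the coordinate ring of the Heisenberg group. The derivations used for left coideals are
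\[
D_x=\frac{\partial}{\partial x}+y\frac{\partial}{\partial z},\qquad D_y=\frac{\partial}{\partial y},\qquad D_z=\frac{\partial}{\partial z}.
\]
They preserve the left coideal subalgebra $k[y,z]$. Both $\epsilon D_xD_y$ and $\epsilon D_yD_x$ take the value 1 on $xy$, as (\ref{taylor}) predicts. On the shorter monomial $z$ they take the values 0 and 1 respectively. Thus (\ref{taylor}) can fail when $|\alpha|>|\beta|$.
\end{example}

\section{Coideal subalgebras of connected Hopf algebras}\label{lift}

\subsection{Ordered monomials}\label{ordered}
Let $H$ be a connected Hopf $k$-algebra, of any dimension, and let $T$ be a left or right coideal subalgebra. By \S\ref{prelim}, the hypotheses of \S\ref{adapted} hold for $A=\gr H$ and $B=\gr T$. Fix $(x_j)_{j\in J}$ and $I$ adapted to $\gr T$, and let $d_j\geq1$ be the degree of $x_j$. Choose representatives $y_j\in H_{d_j}$ of the $x_j$, with $y_i\in T$ for $i\in I$. Given a total order on $J$, let $y^\alpha$ denote the product of the $y_j^{\alpha_j}$ in increasing order of $j$, and put $w(\alpha)=\sum_j\alpha_jd_j$.

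\begin{theorem}\label{pbw}
Keep the above notation.
\begin{enumerate}
\item $\gr H$ and $\gr T$ are the polynomial algebras on $(x_j)_{j\in J}$ and $(x_i)_{i\in I}$.
\item For any total order on $J$ and any $d\geq0$, the $y^\alpha$ with $w(\alpha)\leq d$ form a basis of $H_d$. Those among them with $\alpha\in\NN^{(I)}$ form a basis of $T_d$.
\item For any total order on $J\setminus I$, the $y^\beta$ with $\beta\in\NN^{(J\setminus I)}$ form a basis of $H$ as a left $T$-module and as a right $T$-module.
\item $\GK H=|J|$ and $\GK T=|I|$, where an infinite cardinality is read as $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is Proposition \ref{key}.

(2) If $w(\alpha)=d$, then $y^\alpha$ lies in $H_d$ and represents $x^\alpha$; it lies in $T_d$ when $\alpha\in\NN^{(I)}$. By (1), these $x^\alpha$ form a basis of $H_d/H_{d-1}$, and those with $\alpha\in\NN^{(I)}$ form a basis of $T_d/T_{d-1}$. Now use induction on $d$.

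(3) Order $I$, and place it before $J\setminus I$. By (2), $H$ has the basis $\{y^\alpha y^\beta\}$ and $T$ has the basis $\{y^\alpha\}$, where $\alpha\in\NN^{(I)}$ and $\beta\in\NN^{(J\setminus I)}$. This is the assertion for the left module. For the right module, place $I$ after $J\setminus I$.

(4) Let $V$ be spanned by $1$ and $r$ of the elements $y_i$, $i\in I$. Then $V^N$ contains the $\binom{N+r}{r}$ ordered monomials of length at most $N$ in these elements, and they are linearly independent by (2). Hence $\GK T\geq r$, and so $\GK T\geq|I|$.

For the reverse inequality we may assume that $|I|=m<\infty$. By (2), $\dim T_d\leq(d+1)^m$. Any finite dimensional subspace $V$ of $T$ lies in some $T_e$, and then $V^N\subseteq T_{eN}$. Thus $\dim V^N\leq(eN+1)^m$, whence $\GK T\leq m$. The same count applies with $H$ and $J$ in place of $T$ and $I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{deduction}
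Part (1) is Theorem \ref{pbw}(3). By Theorem \ref{pbw}(4), the set $J$ has exactly $n$ elements, so that $m:=|I|=\GK T$ is at most $n$. Part (2) now follows from Theorem \ref{pbw}(1). Finally, $m=n$ if and only if $I=J$, and by Theorem \ref{pbw}(2) this happens if and only if $T=H$. \qed

\subsection{Inclusions of coideal subalgebras}
Since Proposition \ref{key} holds for every adapted family, two subalgebras can be handled together, even when one is a left coideal and the other a right coideal. Compare \cite[\S 5.3]{BG} and \cite[\S 6]{Zhou}.

\begin{corollary}\label{nested}
Let $L\subseteq K$ be subalgebras of a connected Hopf $k$-algebra $H$, each of them a left or a right coideal.
\begin{enumerate}
\item $\gr K$ is a polynomial algebra over $\gr L$ in homogeneous variables.
\item $K$ is free as a left $L$-module and as a right $L$-module.
\item If $\GK L=\GK K<\infty$, then $L=K$.
\end{enumerate}
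\end{corollary}

\begin{proof}
Choose the basis of $\mm/\mm^2$ in three stages: first from $\gr L$, then from $\gr K$, then from $\gr H$. This gives a family $(x_j)_{j\in J}$ and sets $I'\subseteq I\subseteq J$, adapted to $\gr L$ with the subset $I'$ and to $\gr K$ with the subset $I$. Take $y_i\in L$ for $i\in I'$ and $y_i\in K$ for $i\in I$, and apply Theorem \ref{pbw} to both $L$ and $K$. Its first part gives (1). Its second part gives (2), on placing $I'$ first before and then after $I\setminus I'$. Under the hypothesis of (3), its fourth part gives $I'=I$, so that $L$ and $K$ have the same basis.
\end{proof}

\section{Discussion}\label{discussion}

\subsection{The characteristic}
The characteristic of $k$ is used only once, to ensure that $\alpha!\neq0$ in (\ref{detect}). Parts (2) and (3) of Theorem \ref{main} do need it. Let $k$ have characteristic $p>0$ and let $x$ be primitive. Then $k[x]/(x^p)$ is a connected Hopf algebra of dimension $p$ over $k$, so its associated graded algebra is not a polynomial algebra. Also, $k[x^p]$ is a proper Hopf subalgebra of $k[x]$ with the same Gel'fand-Kirillov dimension. Part (1) is true in every characteristic, by \cite[Proposition 1.4]{Masuoka}, but the present argument proves it only in characteristic 0.

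\subsection{Finiteness}
The hypothesis $\GK H<\infty$ enters only in \S\ref{deduction}, after the basis has been constructed. For this reason there is no need to know beforehand that $\gr H$ is finitely generated. That fact, and with it Zhuang's theorem that $\gr H$ is a polynomial algebra in $\GK H$ variables, follows from parts (1) and (4) of Theorem \ref{pbw}.

\begin{thebibliography}{99}

\bibitem{BG} K.~A.~Brown and P.~Gilmartin, \emph{Quantum homogeneous spaces of connected Hopf algebras}, J. Algebra \textbf{454} (2016), 400--432. Numbering refers to the preprint of June 2015.

\bibitem{Kh} V.~K.~Kharchenko, \emph{On right coideal subalgebras}, arXiv:math/0702504.

\bibitem{LZ} C.-C.~Li and G.-S.~Zhou, \emph{The structure of connected (graded) Hopf algebras revisited}, arXiv:2109.01882.

\bibitem{Masuoka} A.~Masuoka, \emph{On Hopf algebras with cocommutative coradicals}, J. Algebra \textbf{144} (1991), 451--466.

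\bibitem{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{Mont} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem{Sweedler} M.~E.~Sweedler, \emph{Hopf Algebras}, Benjamin, New York, 1969.

\bibitem{Wa} W.~C.~Waterhouse, \emph{Introduction to Affine Group Schemes}, Graduate Texts in Mathematics 66, Springer, 1979.

\bibitem{YZ} B.-F.~Yu and G.-S.~Zhou, \emph{The structure of iterated Hopf Ore extensions}, arXiv:2607.28234.

\bibitem{Zhou} G.-S.~Zhou, \emph{Coideal subalgebras of pointed and connected Hopf algebras}, arXiv:2301.02139.

\bibitem{ZSL} G.-S.~Zhou, Y.~Shen and D.-M.~Lu, \emph{The structure of connected (graded) Hopf algebras}, arXiv:1904.01918.

\bibitem{Zhuang} G.~Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand-Kirillov dimension}, J. London Math. Soc. (2) \textbf{87} (2013), 877--898.

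\end{thebibliography}

\end{document}
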